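# Weight–monodromy and Frobenius semisimplicity for π₁ from the case of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betts and Litt proved that the $\mathbb Q_\ell$-pro-unipotent fundamental groupoid of a smooth variety over a $p$-adic field satisfies weight–monodromy and is Frobenius-semisimple. We give a short proof of their theorem, including the case $\ell=p$ and tangential base points. An orthogonal complement replaces the weight–monodromy theorem for surfaces. The Jordan decomposition of Frobenius replaces the canonical splitting of the weight filtration.

## 1. The theorem

Let $K/\mathbb Q_p$ be a finite extension with residue field of size $q$, and put $G=\mathrm{Gal}(\bar K/K)$. Let $\ell$ be any prime and $\chi$ the $\ell$-adic cyclotomic character.

### Representations

A *representation* is a continuous finite-dimensional $\mathbb Q_\ell$-representation $V$ of $G$, required to be de Rham if $\ell=p$. An exact tensor functor attaches to it a Weil–Deligne representation, on $V$ if $\ell\ne p$ and on $D_{\rm pst}(V)$ if $\ell=p$ [F, Ber]. We denote this again by $V$. It carries a linear geometric Frobenius $\Phi$ and a monodromy operator $N$, with
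$$\Phi N\Phi^{-1}=q^{-1}N .$$

Let $V^j$ be the sum of the generalized eigenspaces of $\Phi$ whose eigenvalues are $q$-Weil numbers of weight $j$.

* $V$ is *pure of weight $w$* if $V=\bigoplus_j V^j$ and $N^j\colon V^{w+j}\to V^{w-j}$ is bijective for all $j\ge0$.
* $V$ is *Frobenius-semisimple* if $\Phi$ is semisimple. Every element of the Weil group then acts semisimply on the Weil–Deligne representation, since a positive power of it acts as a power of $\Phi$.

Purity of weight $w$ passes to direct summands and, by the five lemma, to extensions. Tensor products and duals of pure representations are pure, with the weights added and negated respectively [D3, 1.6.9]. Frobenius-semisimplicity passes to direct sums, subquotients, tensor products and duals. Both properties, like the de Rham property, can be checked after a finite extension of $K$.

### Path spaces

Let $X/K$ be a smooth geometrically connected variety. Choose a smooth compactification $\bar X$ whose boundary $D$ has strict normal crossings.

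A *base point* is an element of $X(K((t)))$. This includes rational points and rational tangential base points. We regard it as a geometric point with values in $\Omega=\bigcup_n\bar K((t^{1/n}))$, on which $G$ acts through the coefficients. For base points $x,y$, the group $G$ acts on the pro-$\ell$ étale path torsor $\pi_1^\ell(X_{\bar K};x,y)$, and hence on
$$\Pi(x,y)=\varprojlim_m\Big(\mathbb Z_\ell[[\pi_1^\ell(X_{\bar K};x,y)]]/I^m\otimes\mathbb Q_\ell\Big).$$
Here $I^m$ is the filtration by powers of the augmentation ideal. We write concatenation from left to right. Thus $\Pi(x,y)=\Pi(x,x)\,\delta=\delta\,\Pi(y,y)$ for any path $\delta$ from $x$ to $y$.

In $\Pi(x,x)$ we have $I/I^2=H_1(X_{\bar K},\mathbb Q_\ell)$. The weight filtration is given by $W_0=\Pi(x,x)$ and
$$W_{-1}=I,\qquad W_{-2}=\ker\big(I\to H_1(\bar X_{\bar K},\mathbb Q_\ell)\big),\qquad W_{-n}=\sum_{0<a<n}W_{-a}W_{a-n}\quad(n\ge3).\tag{1}$$
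These are $G$-stable two-sided ideals, and $I^n\subset W_{-n}\subset I^{\lceil n/2\rceil}$. Multiplication by any path transports $W$ to $\Pi(x,y)$. This is the filtration of [BL, Definition 3.9].

The affine ring $\mathcal O(\pi_1^{\mathbb Q_\ell}(X_{\bar K};x,y))$ is the continuous dual of $\Pi(x,y)$, with the dual filtration. The Lie algebra of $\pi_1^{\mathbb Q_\ell}(X_{\bar K};x,x)$ is the space of primitive elements of $\Pi(x,x)$, with the induced filtration. For these infinite-dimensional objects, the de Rham property and semisimplicity are meant at each finite level.

**Theorem** (Betts–Litt). *Let $\ell$ be any prime and let $x,y$ be any base points. If $\ell=p$, then $\Pi(x,y)$ is de Rham. For every $\ell$:*

1. *$\mathrm{gr}^W_i\,\Pi(x,y)$ is pure of weight $i$ for all $i$;*
2. *$\Pi(x,y)$ is Frobenius-semisimple.*

*The same statements hold for $\mathcal O(\pi_1^{\mathbb Q_\ell}(X_{\bar K};x,y))$ and for $\mathrm{Lie}\,\pi_1^{\mathbb Q_\ell}(X_{\bar K};x,x)$.*

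This comprises Theorems 1.3, 1.4, 3.3 and 3.4 and Corollary 3.5 of [BL].

## 2. Earlier proofs, and what is new

Vologodsky proved the crystalline form of weight–monodromy [V, Theorem 26]. A precursor of the semisimplicity argument is due to Litt [L, Theorem 2.12]. The full theorem is due to Betts and Litt. Their two proofs are the simplest earlier ones that I know.

* Their first proof reduces to surfaces by the Lefschetz theorem and describes $\Pi/I^m$ by the cohomology of powers of $X$. It then carries weight–monodromy for surfaces through a spectral sequence. The surface case rests on work of Rapoport–Zink, Mokrane, Tsuji and de Jong.
* Their second proof uses the mixed Hodge structure on $\pi_1$ to determine a presentation of the graded Lie algebra. The relations involve $H_2(\bar X)$, so weight–monodromy for surfaces is needed again.

For semisimplicity, both proofs construct a canonical Frobenius-equivariant splitting of the weight filtration of a mixed Weil–Deligne representation.

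The statement above is theirs. What is new is the proof, which makes two simplifications.

1. **The relations need not be determined.** Whatever they are, they form a sub-Hodge structure of a tensor construction on $H_1$. A polarization of the Albanese variety then gives them a Galois-stable complement. This removes weight–monodromy for surfaces, the Lefschetz theorem, the spectral sequence and the presentation.
2. **No splitting need be constructed.** The unipotent part $u$ of Frobenius commutes with $N$, and $u-1$ lowers weights. This forces $u=1$.

Besides standard facts about étale fundamental groups and Tannakian categories, we use three results. All three are also used in [BL].

**(A) Abelian varieties.** *For an abelian variety $A/K$, the representation $V_\ell A$ is pure of weight $-1$ and Frobenius-semisimple.*

We recall why. After a finite extension, $A$ has split semistable reduction. Then $V_\ell A$ has a filtration with graded pieces $\mathbb Q_\ell(1)^s$, $V_\ell B$ and $\mathbb Q_\ell^s$, where $B$ has good reduction. The operator $N$ maps the last piece isomorphically onto the first, because the monodromy pairing is nondegenerate. See [SGA7, IX], and [CI] for $\ell=p$. On the middle piece, $\Phi^{-1}$ is induced by the Frobenius endomorphism of the reduction of $B$. By Weil, it is semisimple with eigenvalues of weight $1$ [Mu, §21]. So $\Phi$ is semisimple on the three pieces, with the distinct weights $-2,-1,0$, which gives (A).

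**(B) Hodge theory** [D1, Mo, H]. *Let $Z$ be a smooth connected complex variety with smooth compactification $\bar Z$.*

* *The mixed Hodge structure $H_1(Z,\mathbb Q)$ has weights in $\{-1,-2\}$. Its weight $-1$ quotient is $H_1(\bar Z,\mathbb Q)$, and its weight $-2$ part has type $(-1,-1)$.*
* *Let $\Gamma=\pi_1(Z,b)$, with augmentation ideal $J\subset\mathbb Q\Gamma$, and let $m\ge2$. Then $\mathbb Q\Gamma/J^m$ has a mixed Hodge structure for which multiplication, augmentation and $J/J^m\to H_1(Z,\mathbb Q)$ are morphisms.*
* *Morphisms of mixed Hodge structures are strict for $W$.*

**(C) Comparison at rational points** [Be, Theorem 1.4(1)]. *If $\ell=p$ and $x,y\in X(K)$, then $\Pi(x,y)$ is de Rham.*

As in [BL], the only role of (C) is to make the Weil–Deligne representation exist when $\ell=p$. It asserts nothing about weights or semisimplicity. In §5 we extend it to all base points by an elementary argument, independent of §§3–4. Those sections assume this extension.

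## 3. A lemma

**Lemma.** *Let $V$ be a representation with a finite increasing filtration $W$ by subrepresentations. Suppose that each $\mathrm{gr}^W_iV$ is pure of weight $i$ and Frobenius-semisimple. Then $V$ is Frobenius-semisimple.*

*Proof.* Let $u$ be the unipotent part of $\Phi$. Since $N$ is an eigenvector of $\mathrm{Ad}\,\Phi$, it is fixed by the unipotent part $\mathrm{Ad}\,u$. Thus $f=u-1$ commutes with $\Phi$ and $N$. As $u$ is a polynomial in $\Phi$, it preserves $W$. By hypothesis it acts trivially on $\mathrm{gr}^WV$.

Suppose $f\neq0$, and let $r\ge1$ be maximal such that $f(W_i)\subset W_{i-r}$ for all $i$. For some $i$, the map $f$ induces a nonzero element
$$\bar f\in M=\mathrm{Hom}(\mathrm{gr}^W_iV,\ \mathrm{gr}^W_{i-r}V).$$
It is fixed by $\Phi$ and killed by $N$. But $M$ is pure of weight $-r$, so $N^r$ is injective on $M^0$. This is a contradiction. ∎

That $u$ commutes with $N$ is the observation behind Deligne's Frobenius-semisimplification [D2, §8].

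## 4. Proof of the theorem

Enlarge $K$ so that there is a point $b\in X(K)$ and the components $D_j$ of $D$ are geometrically irreducible. Put $\Pi=\Pi(b,b)$. Let $A$ be the Albanese variety of $\bar X$, so that $\mathrm{gr}^W_{-1}\Pi=V_\ell A$.

Choose paths $\alpha$ from $x$ to $b$ and $\beta$ from $b$ to $y$. Then $a\mapsto\alpha a\beta$ is a filtered isomorphism $\Pi\to\Pi(x,y)$. Left and right multiplication by loops act trivially on $\mathrm{gr}^W\Pi$. So the induced isomorphism
$$\mathrm{gr}^W\Pi\ \cong\ \mathrm{gr}^W\Pi(x,y)\tag{2}$$
is independent of $\alpha$ and $\beta$, and is therefore $G$-equivariant.

### Step 1. Frobenius is semisimple on $\mathrm{gr}^W\Pi$

As in [L, BL], we use loops around the boundary. Let $\gamma_j\in\pi_1^\ell(X_{\bar K},b)$ topologically generate an inertia group along $D_j$. By purity of the branch locus, the $\gamma_j$ normally generate the kernel of the surjection $\pi_1^\ell(X_{\bar K},b)\to\pi_1^\ell(\bar X_{\bar K},b)$. Hence the elements $\gamma_j-1$ lie in $W_{-2}$ and span $W_{-2}/I^2$.

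The inertia groups along $D_j$ are all conjugate, and each is canonically a quotient of $\mathbb Z_\ell(1)$. So $g(\gamma_j)$ is conjugate to $\gamma_j^{\chi(g)}$ for $g\in G$. Conjugation acts trivially on $\mathrm{gr}^W\Pi$, and $\gamma_j^c-1\equiv c(\gamma_j-1)$ modulo $W_{-4}$. Thus $G$ acts through $\chi$ on the class of $\gamma_j-1$ in $\mathrm{gr}^W_{-2}\Pi$. In particular it acts through $\chi$ on $W_{-2}/I^2$.

By (1), these classes and $\mathrm{gr}^W_{-1}\Pi$ generate the algebra $\mathrm{gr}^W\Pi$. So each $\mathrm{gr}^W_{-n}\Pi$ is a quotient of a direct sum of tensor products of copies of $V_\ell A$ and $\mathbb Q_\ell(1)$. It is Frobenius-semisimple by (A).

Purity does not pass to quotients, so it needs a further argument.

### Step 2. $W$ is the weight filtration of Hodge theory

Fix $n\ge0$, put $m=n+2$, and choose a field embedding $\bar K\hookrightarrow\mathbb C$. Let $\Gamma=\pi_1(X(\mathbb C),b)$ and $H=H_1(X(\mathbb C),\mathbb Q)$. The group $\Gamma$ is finitely generated, and its pro-$\ell$ completion is $\pi_1^\ell(X_{\bar K},b)$. Hence
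$$\Pi/I^m=(\mathbb Q\Gamma/J^m)\otimes\mathbb Q_\ell .$$

We work modulo $J^m$ and check that the weight filtration of (B) obeys the rules (1). Each $J^k/J^{k+1}$ is a quotient of $H^{\otimes k}$, so its weights are at most $-k$. Therefore $W_0$ is everything, $W_{-1}=J$, and $W_{-2}$ is the preimage of $W_{-2}H$ in $J$. For $i\ge3$ we have $W_{-i}\subset J^2$, because $W_{-3}H=0$. Strictness of the surjection $J\otimes J\to J^2$ now gives $W_{-i}=\sum_{0<a<i}W_{-a}W_{a-i}$. So the two filtrations on $\Pi/I^m$ agree.

### Step 3. $\mathrm{gr}^W_{-n}\Pi$ is pure of weight $-n$

The powers of $I$ induce a filtration of $\mathrm{gr}^W_{-n}\Pi$ with quotients $\mathrm{gr}^W_{-n}(I^k/I^{k+1})$, for $0\le k\le n$. It suffices to show that each quotient is pure of weight $-n$.

Put $E_i=\mathrm{gr}^W_{-i}H$ for $i=1,2$. Applying $\mathrm{gr}^W_{-n}$ to $H^{\otimes k}\to J^k/J^{k+1}$ gives, by strictness, a surjection of pure Hodge structures
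$$\mu\colon\ T=\bigoplus_{i_1+\dots+i_k=n}E_{i_1}\otimes\dots\otimes E_{i_k}\ \longrightarrow\ \mathrm{gr}^W_{-n}(J^k/J^{k+1}).$$
Write a subscript $\ell$ for $\otimes\,\mathbb Q_\ell$. By Step 2, $\mu_\ell$ is a $G$-equivariant map onto $\mathrm{gr}^W_{-n}(I^k/I^{k+1})$. We have $E_{1,\ell}=V_\ell A$, and $E_{2,\ell}=W_{-2}/I^2$ is a sum of copies of $\mathbb Q_\ell(1)$ by Step 1. So $T_\ell$ is pure of weight $-n$ by (A). It remains to split $\mu_\ell$ equivariantly.

Let $C$ denote the Weil operator. For $i=1,2$ there is a bilinear form $\psi_i\colon E_i\times E_i\to\mathbb Q$ with two properties:

* $\psi_i(v,Cv')$ is a positive definite symmetric form on $E_i\otimes\mathbb R$;
* $\psi_i(gv,gv')=\chi(g)^i\,\psi_i(v,v')$ on $E_{i,\ell}$, for all $g\in G$.

For $\psi_1$, take the Riemann form of an ample line bundle on $A$, with the appropriate sign. Its $\ell$-adic extension is a scalar multiple of the Weil pairing [Mu, §24]. For $\psi_2$, take any positive definite symmetric form. This works because $C=1$ on $E_2\otimes\mathbb R$ and $G$ acts on $E_{2,\ell}$ by the scalar $\chi$.

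Tensor products and orthogonal sums of these forms give a form $\psi$ on $T$. It satisfies $\psi(v,Cv)>0$ for all nonzero $v\in T\otimes\mathbb R$, and $G$ multiplies $\psi_\ell$ by $\chi^n$.

Let $R=\ker\mu$ and $R^\perp=\{v\in T:\psi(v,R)=0\}$. Since $R$ is a sub-Hodge structure, $C$ preserves $R\otimes\mathbb R$. Any $v\in R\cap R^\perp$ thus has $\psi(v,Cv)=0$, so $v=0$. Therefore
$$T=R\oplus R^\perp .$$
Now $R_\ell=\ker\mu_\ell$ is $G$-stable, and $G$ preserves $\psi_\ell$ up to scalars. So $R^\perp_\ell$ is $G$-stable too. Hence $\mathrm{gr}^W_{-n}(I^k/I^{k+1})\cong R_\ell^\perp$ is a direct summand of the representation $T_\ell$, and is pure of weight $-n$.

### Step 4. Conclusion

Step 3 and the isomorphism (2) prove part 1. Given part 1 and Step 1, the Lemma applies to every $\Pi(x,y)/W_{-n}$ and proves part 2. The statements for the affine ring follow by duality.

The Lie algebra is a filtered $G$-equivariant direct summand of $\Pi(x,x)$, so it inherits all the statements. The projector is the Eulerian idempotent [R, Chapter 3]
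$$\lambda=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\ \mathrm{mult}\circ(\mathrm{id}-\epsilon)^{\otimes k}\circ\Delta^{(k)},$$
where $\epsilon$ is the augmentation and $\Delta^{(k)}$ is the coproduct into $k$ factors.

Indeed, the $k$-th term takes values in $I^k$, so the sum converges. It is $G$-equivariant and fixes primitive elements. It sends each loop $\gamma$ to the primitive element $\log\gamma$, and loops span a dense subspace. Finally, $\lambda$ preserves $W$ because $\Delta$ does. This follows from (1), since $\Delta$ is multiplicative and $\Delta a\in a\otimes1+1\otimes a+I\,\hat\otimes\,I$ for $a\in I$. ∎

## 5. Tangential base points when $\ell=p$

This section is needed only when $\ell=p$ and $x$ or $y$ is not a rational point. For this case, [BL, Remark 3.2] appeals to theorems of Liu–Zhu and Diao–Lan–Liu–Zhu on de Rham local systems. We deduce it directly from (C). The idea of controlling a tangential path by local monodromy and a Kummer torsor is adapted from Deligne and Goncharov [DG, §4].

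**Proposition.** *If $\ell=p$, then $\Pi(x,y)$ is de Rham for all base points $x,y$.*

*Proof.* We enlarge $K$ freely. In particular we take the components of $D$ to be geometrically irreducible.

**Moving a base point onto a curve.** Extend $x$ to $\mathrm{Spec}\,K[[t]]\to\bar X$, with centre $x_0\in\bar X(K)$. Choose étale coordinates $z\colon U\to\mathbb A^d$ vanishing at $x_0$, with $D\cap U=\{z_1\cdots z_r=0\}$. For $i\le r$ write
$$x^*z_i=c_it^{m_i}u_i,\qquad c_i\in K^\times,\quad m_i\ge1,\quad u_i\in1+tK[[t]].$$
Let $x'$ be the base point with centre $x_0$ and coordinates
$$h(t)=(c_1t^{m_1},\dots,c_rt^{m_r},0,\dots,0).$$

Both geometric points factor through $\mathrm{Spec}\,\bar K[[z_1,\dots,z_d]][1/(z_1\cdots z_r)]$. By Abhyankar's lemma [SGA1, XIII §5], its universal cover is obtained by adjoining all roots of $z_1,\dots,z_r$. Dividing each $n$-th root of $x^*z_i$ by $u_i^{1/n}\in1+tK[[t]]$ identifies the fibres of this cover over $x$ and $x'$. The identification commutes with deck transformations and with $G$. It is thus a $G$-fixed path from $x$ to $x'$, so we may assume $x=x'$.

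Pull back $U\to\mathbb A^d$ along $h\colon\mathbb A^1\to\mathbb A^d$, take the connected component through $(x_0,0)$, and remove the fibre over $t=0$. The result is a smooth geometrically connected affine curve $Y$, with maps $Y\to X$ and $t\colon Y\to\mathbb G_m$. The function $t$ is a local parameter at the removed point $(x_0,0)$. It therefore defines a base point $v\in Y(K((t)))$, which maps to $x$. After enlarging $K$, choose $b\in Y(K)$. Make the same construction for $y$.

**Local monodromy.** Let $\gamma$ be the loop at $v$ given by a generator of $\mathrm{Gal}(\Omega/\bar K((t)))=\hat{\mathbb Z}(1)$. Put $e=\log\gamma\in\Pi_Y(v,v)$. We record three facts.

* $\mathbb Q_pe\cong\mathbb Q_p(1)$, and $t_*$ is injective on $\mathbb Q_p[[e]]$. This holds because $t_*\gamma$ generates the geometric fundamental group of $\mathbb G_m$. For the same reason, $e\notin I^2$.
* $\Pi_Y(v,v)$ is a noncommutative power series algebra having $e$ as one of its variables. Indeed, the geometric fundamental group of $Y$ is free, so any lift of a basis of $I/I^2$ is a system of variables.
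* $\Pi_{\mathbb G_m}(t(v),t(b))$ is de Rham. The roots $t^{1/n}$ are $G$-fixed, so they give a $G$-fixed path from $t(v)$ to $1$, and (C) applies.

**A Tannakian test.** The de Rham property is stable under sums, subquotients, tensor products and duals. So the Tannaka group of all continuous finite-dimensional $\mathbb Q_p$-representations of $G$ has a normal subgroup scheme $\mathcal H$ that acts trivially on exactly the de Rham ones [DM, Proposition 2.21].

Let $\Lambda$ be a commutative $\mathbb Q_p$-algebra and let $g\in\mathcal H(\Lambda)$. Extend scalars to $\Lambda$ at every finite level. The action of $g$ commutes with concatenation and push-forward, since these maps are $G$-equivariant. We must show that $g$ acts trivially on $\Pi(x,y)$.

Let $\delta$ be a path on $Y$ from $v$ to $b$, and write $g\delta=a\delta$ with $a\in\Pi_Y(v,v)$. The element $g$ fixes $e$. By (C), it also fixes $e'=\delta^{-1}e\delta\in\Pi_Y(b,b)$. Applying $g$ to $e\delta=\delta e'$ gives
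$$ea\delta=a\delta e'=ae\delta .$$
So $a$ commutes with $e$.

It follows that $a\in\Lambda[[e]]$. To see this, let $w$ be a nonempty word not beginning with $e$. Comparing the coefficients of $e^kwe$ in $ae=ea$ gives $a_w=0$ for $k=0$, and $a_{e^kw}=a_{e^{k-1}we}$ for $k\ge1$. By induction on $k$, all coefficients $a_{e^kw}$ vanish.

By the third fact, $g$ fixes $t_*\delta$, so $t_*a=1$. The first fact now gives $a=1$. Thus $g$ fixes $\delta$.

Pushing forward to $X$, we obtain a $g$-fixed path $\alpha$ from $x$ to a rational point $b_1$. Likewise there is a $g$-fixed path $\beta$ from $y$ to a rational point $b_2$. By (C), $g$ acts trivially on $\Pi(b_1,b_2)$. Hence it acts trivially on $\Pi(x,y)=\alpha\,\Pi(b_1,b_2)\,\beta^{-1}$. ∎
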